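\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAprime}{Theorem A$'$}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fbarp}{\overline{\mathbf{F}}_p}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
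\newcommand{\Hdg}{\mathcal H}

\begin{document}

\title[A factorization of Katz's Eisenstein series]
{A factorization of Katz's $p$-adic Eisenstein series $E_2$:\\
Zeros from a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F33, 11F85; Secondary 11G07, 33C05.}
\keywords{$p$-adic modular forms, Eisenstein series, Riccati equation,
supersingular polynomial}

\begin{abstract}
Sebbar and Besrour proved that, for $p\geq5$, Katz's $p$-adic $E_2$
vanishes at exactly $\lfloor p/12\rfloor+1$ values of $j$ with good
ordinary reduction, and that these values are unramified over $\Qp$.
We give a short proof of their theorem. The quotient of $E_2$ by
$E_4^2E_6/\Delta$ is an integral function on the whole ordinary
$j$-line and satisfies a Riccati equation. This equation controls both
its poles and its zeros modulo $p$. One division with remainder then
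expresses the quotient as a unit times a monic polynomial. We also
recover the results of the same authors on the Legendre family and on
isogenies between zeros.
\end{abstract}
\maketitle

\section{Introduction}

Although the series
\[
 E_2=1-24\sum_{n\geq1}\frac{nq^n}{1-q^n}
\]
is not a classical modular form, Serre \cite{SerrePadic} and Katz
\cite{Katz1973,Katz1976} showed that it is a $p$-adic modular form of
weight two. It thus has a value on each elliptic curve with good
ordinary reduction and a chosen invariant differential. Whether this
value is zero depends only on the $j$-invariant. The zeros were
determined by Sebbar and Besrour \cite{SB}, and Mohajer \cite{Mohajer}
has since applied their result to $p$-adic periods. The purpose of
this paper is to give a simpler proof of that result.

Throughout, $p\geq5$ is a prime, $\Cp$ is a completed algebraic closure
of $\Qp$, and a bar denotes reduction. By a \emph{zero} we mean an
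elliptic curve over $\Cp$ with good ordinary reduction at which Katz's
$E_2$ vanishes, or the $j$-invariant of such a curve. As in \cite{SB},
the invariants $0$ and $1728$ are called \emph{elliptic}. Define
integers $m,\delta,\varepsilon,d$ by
\[
 p-1=12m+4\delta+6\varepsilon,\qquad \delta,\varepsilon\in\{0,1\},
 \qquad d=m+\delta+\varepsilon-1,
\]
so that $m=\lfloor p/12\rfloor$. Let $S_p\in\Fp[j]$ be the product of
the factors $j-\alpha$ over the distinct supersingular invariants
$\alpha\in\Fbarp$, and set
\[
 Z_p=-12S_p'+8\delta\,\frac{S_p}{j}+6\varepsilon\,\frac{S_p}{j-1728}.
\]
This polynomial occurs in the work of Kaneko and Zagier
\cite[\S6]{KZ}, where it describes $E_{p+1}$ modulo $p$. For the
relation between $E_{p+1}$ and the Hasse invariant, see also
\cite{SerreCong,KatzZannier,Bianchini}. The main theorem of \cite{SB}
is the following.

\begin{theoremA}[Sebbar--Besrour]
\leavevmode
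\begin{enumerate}[label=\textup{(\roman*)}]
\item Every root of $Z_p$ is simple, ordinary, and nonelliptic.
\item Exactly one zero of $E_2$ reduces to a given root $\alpha$ of
$Z_p$. It is simple, and it generates the unramified extension of
$\Qp$ of degree $[\Fp(\alpha):\Fp]$.
\item These lifts are all the nonelliptic zeros. They are the roots of
a monic polynomial $\cZ_p\in\Zp[j]$ with reduction $Z_p$ and unit
discriminant. In particular, $\Zp[j]/(\cZ_p)$ is finite \'etale
over $\Zp$.
\item Each ordinary elliptic invariant is a zero, and the total number
of zero invariants is $\lfloor p/12\rfloor+1$.
\item For $p\equiv1\pmod{12}$, the reductions of the nonelliptic zeros
are the roots of $S_p'$.
\end{enumerate}
\end{theoremA}

The proof in \cite[\S\S2--4]{SB} treats one residue disc at a time. It
locates the zeros modulo $p$ through $E_{p+1}$, using the coprimality
of $E_{p-1}$ and $E_{p+1}$ and the known factorization of $E_{p-1}$.
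The elliptic zeros come from automorphisms acting on the unit-root
line. Their orders are computed in characteristic zero and in
characteristic $p$, in Serre--Tate coordinates on the Igusa tower. The
other zeros are lifted on a curve of auxiliary level and then descended
to the $j$-line.

We work instead in a single ring of functions of $j$. For reasons of
weight alone, $E_2$ is divisible by $E_4^2E_6/\Delta$. Once this factor
is removed, the elliptic discs need no separate treatment, and we
obtain the following identity. Here $\cR$ is the ring of integral
functions on the ordinary $j$-line, defined in \eqref{eq:ring}.

\begin{theoremAprime}
There are a unit $u\in\cR^\times$ and a monic polynomial
$\cZ_p\in\Zp[j]$ with reduction $Z_p$ such that
\[
 E_2=u\,\cZ_p(j)\,\frac{E_4^2E_6}{\Delta}.
\]
\end{theoremAprime}

The proofs of Theorems A and A$'$ use three facts about modular forms:
Ramanujan's identities, the fact that $E_{p-1}$ lifts the Hasse
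invariant, and the fact that $E_2$ is a $p$-adic modular form. They
make no use of $E_{p+1}$, the unit-root criterion, level structures, or
deformation theory. The factorization of the Hasse invariant and the
number of supersingular invariants are obtained along the way.

Several ingredients are borrowed. A Riccati equation equivalent to
ours away from the elliptic points is given for $E_2E_4/E_6$ in
\cite[\S5.2]{SB}, after Theorem A has been proved there. Reading
multiplicities from a differential equation is Igusa's method
\cite{Igusa}, also used in \cite{SerreCong,SB}. The formula for $Z_p$
comes from differentiating the Hasse invariant, as in
\cite{KZ} and \cite[\S3.3]{SB}, and our division argument is the usual
proof of Weierstrass preparation. What we add is the normalization in
which these steps apply to the entire ordinary line at once.

Section~\ref{sec:Katz} derives the Riccati equation,
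Section~\ref{sec:modp} reduces it modulo $p$, and
Section~\ref{sec:integral} completes the proofs of Theorems A and A$'$.
The last two sections are supplements, on which these proofs do not
depend. Section~\ref{sec:Legendre} deduces Theorems B and C of
\cite{SB} from the factorization. Section~\ref{sec:isogenies} treats
their Theorem D, where our simplification concerns only the isogenies
of $p$-power degree.

\section{Katz's \texorpdfstring{$E_2$}{E2} as a function of
\texorpdfstring{$j$}{j}}\label{sec:Katz}

Put $P=E_2$, $Q=E_4$, $R=E_6$, $A=E_{p-1}$, and
\[
 \Delta=\frac{Q^3-R^2}{1728},\qquad j=\frac{Q^3}{\Delta},\qquad
 W=\frac{Q^2R}{\Delta},\qquad \theta=q\frac d{dq}.
\]
The three facts mentioned above are as follows.
\begin{enumerate}[label=(F\arabic*)]
\item Ramanujan's identities hold:
\[
 12\theta P=P^2-Q,\qquad 3\theta Q=PQ-R,\qquad
 2\theta R=PR-Q^2,\qquad \theta\Delta=P\Delta.
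\]
\item The form $A$ lies in $\Zp[Q,R]$. Its reduction has $q$-expansion
$1$ and is the Hasse invariant, so it vanishes exactly on the
supersingular curves \cite[\S\S2.0--2.1]{Katz1973}.
\item Katz's $E_2$ is a $p$-adic modular form over $\Zp$ of level one
and weight two, with $q$-expansion $P$ \cite[\S A2.4]{Katz1973}.
\end{enumerate}
In (F3), a $p$-adic modular form is a rule defined on the ordinary
pairs $(E,\omega)$ over $\Zp$-algebras in which $p$ is nilpotent. It
takes values in the base ring, commutes with base change, and, in
weight two, is homogeneous of degree $-2$ in $\omega$. Its values over
$p$-adically complete rings are obtained by passing to the limit.

Consider the graded ring $\cM=\Zp[Q,R,\Delta^{-1}]$. Since
$Q^3=j\Delta$ and $R^2=(j-1728)\Delta$, it is spanned over $\Zp[j]$ by
the monomials $Q^aR^b\Delta^c$ with $0\leq a\leq2$, $0\leq b\leq1$ and
$c\in\Z$. There is exactly one such monomial in each even weight. In
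weight two it is $W$. In weight $p-1$ we find
$A=\Delta^mQ^\delta R^\varepsilon H(j)$ with $H\in\Zp[j]$, and $H$ is
monic of degree $m$ because $A=1+O(q)$. Hence
\begin{equation}\label{eq:h}
 h:=\frac{A^{12}}{\Delta^{p-1}}
 =j^{4\delta}(j-1728)^{6\varepsilon}H(j)^{12}
\end{equation}
is a monic polynomial in $j$ of degree $p-1$. By (F2), the roots of
$\bar h$ are those of $S_p$. We define
\begin{equation}\label{eq:ring}
 \cR=\varprojlim_s\,(\Z/p^s)[j,1/h],
 \qquad\text{so that}\qquad \cR/p=\Fp[j,1/S_p].
\end{equation}
Elements of $\cR$ can be differentiated with respect to $j$. They can
also be evaluated at any integral point of $\Cp$ with ordinary
reduction. Since $j=q^{-1}+\cdots$ and $h$ is monic, $q$-expansion
embeds $\cR/p^s$ in $(\Z/p^s)((q))$. Identities in $\cR$ or $\cR/p$
may therefore be checked on $q$-expansions.

\begin{lemma}\label{lem:Y}
Katz's $E_2$ equals $YW$ for some $Y\in\cR$.
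\end{lemma}

\begin{proof}
As $6$ is invertible, each pair $(E,\omega)$ has a unique equation
$y^2=4x^3-Qx/12+R/216$ with $\omega=dx/y$. Thus $\cM[1/A]/p^s$ carries
the universal ordinary pair over $\Z/p^s$. By (F3), $E_2$ is given by a
compatible system of elements of weight two in these rings. Now
$\cM[1/A]=\cM[1/h]$, and its part of weight two is $\Zp[j,1/h]\,W$.
\end{proof}

\begin{proposition}\label{prop:Riccati}
Put $\kappa=8/j+6/(j-1728)$. Then, in $\cR$,
\begin{equation}\label{eq:Riccati}
 j(j-1728)\bigl(12Y'-Y^2+\kappa Y\bigr)=1,
\end{equation}
where $j(j-1728)\kappa$ is read as the polynomial $14j-13824$.
\end{proposition}

\begin{proof}
By definition, $R/Q=W/j$ and $Q^2/R=W/(j-1728)$. The product of these
relations is $Q=W^2/(j(j-1728))$. From (F1) we get
\[
 \theta j=-j\frac RQ=-W,\qquad
 12\,\frac{\theta W}{W}=2P-8\frac RQ-6\frac{Q^2}R=(2Y-\kappa)W.
\]
With $P=YW$, the identity $12\theta P=P^2-Q$ becomes
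\[
 \bigl(-12Y'+2Y^2-\kappa Y\bigr)W^2
 =\Bigl(Y^2-\frac1{j(j-1728)}\Bigr)W^2.
\]
The Laurent series $W=q^{-1}+\cdots$ is invertible and can be
cancelled.
\end{proof}

\section{The poles and zeros modulo \texorpdfstring{$p$}{p}}
\label{sec:modp}

The reduction $\bar Y$ is a rational function of $j$. We apply
\eqref{eq:Riccati} first at its poles and then at its zeros.

\begin{proposition}\label{prop:reduction}
We have $S_p=j^\delta(j-1728)^\varepsilon\bar H$ and
\[
 \bar Y=-\frac{\bar h'}{\bar h}=\frac{Z_p}{S_p}.
\]
The polynomial $\bar H$ has no elliptic root, and $Z_p$ is monic of
degree $d$ and prime to $S_p$.
\end{proposition}

\begin{proof}
By (F2), the $q$-expansion of $\bar h$ is $\Delta^{1-p}$. Its
logarithmic derivative gives $-W\bar h'/\bar h=(1-p)P=\bar YW$ in
$\Fp((q))$. Hence $\bar Y=-\bar h'/\bar h$.

Let $\alpha$ be a root of $\bar h$ of multiplicity $n$, so that
$1\leq n\leq p-1$. Then $\bar Y$ has a simple pole at $\alpha$ with
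residue $-n\neq0$. Put $n_0=4$ if $\alpha=0$, $n_0=6$ if
$\alpha=1728$, and $n_0=12$ otherwise. The residue of $\kappa$ at
$\alpha$ is $12-n_0$, and $n_0$ divides $n$ by \eqref{eq:h}. According
to \eqref{eq:Riccati}, the function $12\bar Y'-\bar Y^2+\kappa\bar Y$
has no double pole. Its coefficient of $(j-\alpha)^{-2}$ is
\[
 12n-n^2-(12-n_0)n=n(n_0-n).
\]
So the integer $n/n_0$ is congruent to $1$ modulo $p$, which forces
$n=n_0$.

By \eqref{eq:h}, the roots of $\bar H$ are therefore simple and
nonelliptic. This gives the formula for $S_p$, which has degree $d+1$,
and shows that $\bar h=S_p^{12}j^{-8\delta}(j-1728)^{-6\varepsilon}$.
Thus $-\bar h'/\bar h=Z_p/S_p$. This fraction is in lowest terms, since
every root of $S_p$ is a pole. At infinity its leading term is
$-(p-1)/j=1/j$, so $Z_p$ is monic of degree $d$.
\end{proof}

\begin{corollary}\label{cor:simple}
Every root of $Z_p$ is simple, ordinary, and nonelliptic.
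\end{corollary}

\begin{proof}
If $Z_p(\alpha)=0$, then $S_p(\alpha)\neq0$ and $\bar Y(\alpha)=0$.
At $j=\alpha$, equation \eqref{eq:Riccati} reads
\[
 12\,\alpha\,(\alpha-1728)\,\frac{Z_p'(\alpha)}{S_p(\alpha)}=1.\qedhere
\]
\end{proof}

\section{The integral factorization}\label{sec:integral}

It remains to pass from $\Fp$ to $\Zp$. We do this by dividing $j^d$
by $Y$.

\begin{proof}[Proof of Theorem A$'$]
Since $\bar Y=Z_p/S_p$ with $Z_p$ prime to $S_p$, we have
\begin{equation}\label{eq:quotient}
 \cR/(p,Y)=\Fp[j]/(Z_p).
\end{equation}
Every $f_0\in\cR$ can therefore be written as $f_0=g_0Y+r_0+pf_1$,
with $g_0,f_1\in\cR$ and $r_0\in\Zp[j]$ of degree less than $d$
(so $r_0=0$ if $d=0$). Start with $f_0=j^d$ and repeat with
$f_1,f_2,\ldots$. The sums $g=\sum p^ig_i$ and $r=\sum p^ir_i$
converge, and
\[
 \cZ_p:=j^d-r=gY
\]
is a monic polynomial of degree $d$ over $\Zp$. By
\eqref{eq:quotient}, its reduction is divisible by $Z_p$, and hence
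equal to $Z_p$. It follows that $\bar g=S_p$, a unit of $\cR/p$. As
$\cR$ is $p$-adically complete, $g$ is a unit. With $u=g^{-1}$ we
obtain $E_2=YW=u\cZ_pW$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) is Corollary~\ref{cor:simple}. It implies that $\cZ_p$ has
unit discriminant and that reduction is a bijection from its roots to
those of $Z_p$. A unit of $\cR$ vanishes at no ordinary point, and
$Q^2R$ vanishes exactly when $j=0$ or $1728$. By Theorem A$'$, the
zeros of $E_2$ over $\Cp$ are thus the $d$ roots of $\cZ_p$, which are
simple zeros, together with the ordinary elliptic invariants.

Let $\alpha$ be a root of $Z_p$, and let $K/\Qp$ be the unramified
extension with residue field $\Fp(\alpha)$. By Hensel's lemma, the root
of $\cZ_p$ above $\alpha$ lies in $K$. It generates $K$ because its
reduction generates the residue field. This proves (ii) and (iii).

By Proposition~\ref{prop:reduction}, the invariant $0$ is ordinary
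exactly when $\delta=0$, and $1728$ exactly when $\varepsilon=0$. The
number of zero invariants is therefore
\[
 d+(1-\delta)+(1-\varepsilon)=m+1,
\]
which proves (iv). Finally, $Z_p=-12S_p'$ when $p\equiv1\pmod{12}$,
and (v) follows.
\end{proof}

\section{The Legendre cover and hypergeometric congruences}
\label{sec:Legendre}

We now pull the factorization back to the family
$y^2=x(x-1)(x-\lambda)$. In the notation of \cite{SB}, put
\begin{gather*}
 L=\lambda^2-\lambda+1,\qquad M=(\lambda+1)(\lambda-2)(2\lambda-1),
 \qquad D=\lambda^2(1-\lambda)^2,\\
 a_n=\frac1{16^n}\binom{2n}n^2,\qquad F=\sum_{n\geq0}a_n\lambda^n,
 \qquad F_s=\sum_{n<p^s}a_n\lambda^n,
\end{gather*}
and let $C=F^2$ and $\cD=(1-2\lambda)+6\lambda(1-\lambda)\,d/d\lambda$.
For the modular function $\lambda=16q^{1/2}+\cdots$, one has the
classical identities of formal series \cite[Ch.~17]{Berndt}
\begin{equation}\label{eq:classical}
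 P=F\,\cD F,\qquad Q=LC^2,\qquad R=\tfrac12MC^3,\qquad
 \Delta=\tfrac1{256}DC^6.
\end{equation}
In particular $j=256L^3/D$.

The reduction $\Hdg_p$ of $F_1$ is Deuring's polynomial, which vanishes
exactly at the supersingular parameters
\cite[Theorem~V.4.1]{Silverman}. Hence $\cR$ maps to the $p$-adic
completion $\cR_\lambda$ of $\Zp[\lambda,1/(DF_1)]$. Lucas's theorem
gives $a_{b+pn}\equiv a_ba_n\pmod p$ for $0\leq b<p$. Thus $\bar F_s$
is a power of $\Hdg_p$, and $F_s$ is a unit of $\cR_\lambda$. The
normalized Katz form is
\[
 \Phi=\frac{E_2}{C}=\frac{128L^2M}{D}\,Y\in\cR_\lambda.
\]

The next congruence goes back to Dwork \cite{Dwork}. In \cite{SB} it is
derived from the work of Beukers and Vlasenko \cite{BV}. A Wronskian
computation is enough.

\begin{lemma}\label{lem:Dwork}
For $s\geq1$, we have $F'/F\equiv F_s'/F_s\pmod{p^s\Zp[[\lambda]]}$.
\end{lemma}

\begin{proof}
Put $t=p^s$. Since $(n+1)^2a_{n+1}=(n+\frac12)^2a_n$, the operator
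$f\mapsto(\lambda(1-\lambda)f')'-f/4$ kills $F$ and sends $F_s$ to
$-t^2a_t\lambda^{t-1}$. The derivative of
$\lambda(1-\lambda)(FF_s'-F'F_s)$ is therefore
$-t^2a_t\lambda^{t-1}F$, and
\[
 \lambda(1-\lambda)(FF_s'-F'F_s)
 =-ta_t\sum_{n\geq0}\frac{ta_n}{n+t}\,\lambda^{n+t}.
\]
If $v_p(n+t)=s+k$ with $k>0$, then $n$ has at least $k$ digits equal
to $p-1$ in base $p$. Kummer's theorem on carries then gives
$p^k\mid\binom{2n}n$. So every $ta_n/(n+t)$ lies in $\Zp$, and the
right side is divisible by $p^s$. Divide by
$\lambda(1-\lambda)FF_s$.
\end{proof}

\begin{theorem}[{\cite[Theorems B and C]{SB}}]
Let $\cG_p=256^{-d}D^d\cZ_p(256L^3/D)$, and let $s\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\Phi$ is a unit of $\cR_\lambda$ times $L^2M\cG_p$.
Thus the nonelliptic zero divisor of $\bar\Phi$ is the pullback of that
of $Z_p$. At ordinary points above $j=0$ and $j=1728$, both $\Phi$ and
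$\bar\Phi$ vanish to order two and one, respectively.
\item We have $\Phi\equiv\cD F_s/F_s\pmod{p^s\cR_\lambda}$. In
particular $\bar\Phi=\cD\Hdg_p/\Hdg_p$.
\item The residue disc of each root $a$ of $\cG_p$ contains exactly one
root of $\cD F_s$, and that root is congruent to $a$ modulo $p^s$. The
monic polynomial $G_{p,s}\in\Zp[\lambda]$ with these roots satisfies
$G_{p,s}\equiv\cG_p\pmod{p^s}$, and it determines $\cZ_p$ modulo $p^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from $Y=u\cZ_p$, since $L$ and $M$ have simple roots
modulo $p$. For (ii), the ring $\cR_\lambda/p^s$ embeds in
$(\Z/p^s)((\lambda))=(\Z/p^s)((q^{1/2}))$. There $\Phi=\cD F/F$ by
\eqref{eq:classical}, and Lemma~\ref{lem:Dwork} applies.

The map $\lambda\mapsto j$ has degree six and is unramified away from
$j=0,1728,\infty$. So the monic polynomial $\cG_p$ has $6d$ distinct
roots modulo $p$. At a root $a$ of $\cG_p$, parts (i) and (ii) show
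that $\cD F_s$ is divisible by $p^s$ and has unit derivative. Hensel's
lemma gives the required root and its uniqueness. Galois permutes the
roots so obtained, and the product of their linear factors is congruent
to $\cG_p$. Finally, the polynomials $L^{3k}D^{d-k}$, $0\leq k\leq d$,
are monic of distinct degrees. They are therefore linearly independent
over $\Z/p^s$, which proves the last assertion.
\end{proof}

By (ii), $\Phi$ lies in the completion of $\Zp[\lambda,1/F_1]$. The
congruence thus extends to the residue discs of the cusps
$\lambda=0,1$.

\section{CM zeros and isogenies}\label{sec:isogenies}

The three statements of this section together give
\cite[Theorem D]{SB}. For the first and the third we follow the route
taken there, and we include them for completeness.

\subsection{Complex multiplication}

\begin{proposition}\label{prop:CM}
A zero has complex multiplication if and only if it is elliptic.
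\end{proposition}

\begin{proof}
Let $(E,\omega)$ be a CM pair over $\overline\Q$ with good ordinary
reduction and period ratio $\tau$. Katz's comparison theorem
\cite[Lemma~8.0.13]{Katz1976} says that $E_2(E,\omega)$ is algebraic,
and that its complex image is $E_2(\tau)-3/(\pi\operatorname{Im}\tau)$
times a nonzero period factor. By \cite[Lemma~3.2]{Masser}, this number
vanishes only when $\tau$ is equivalent to $i$ or $e^{2\pi i/3}$.
Conversely, the curves with $j=0$ or $1728$ have CM.
\end{proof}

\subsection{Degrees that are powers of \texorpdfstring{$p$}{p}}

In \cite{SB} this case rests on Raynaud's theorem and an analysis of
chains of isogenies. We compare two valuations instead.

Let $\Lambda$ be the ring of Witt vectors of $\Fbarp$, with Frobenius
$\sigma$. We recall the Serre--Tate theorem
\cite[Theorem~2.1]{KatzST}. Let $E$ be an elliptic curve with ordinary
reduction over the integers of a finite extension of $\Lambda[1/p]$.
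A generator of $T_p\bar E(\Fbarp)\simeq\Zp$ determines a principal unit
$q_E$, compatibly with base change. A homomorphism
$f:\bar E\to\bar E'$ lifts if and only if $q_E^{\,a}=q_{E'}^{\,b}$,
where $f$ acts on the chosen generators by $b\in\Zp$ and its dual acts
by $a\in\Zp$. In particular, $E$ has CM if $q_E=1$.

\begin{theorem}
Two zeros joined by an isogeny of $p$-power degree have the same
$j$-invariant. If they are nonelliptic, the isogeny cannot be cyclic of
degree greater than one.
\end{theorem}

\begin{proof}
The curves with $j=0$ and $j=1728$ are not isogenous. By
Proposition~\ref{prop:CM}, we may thus assume that both zeros $E,E'$
are nonelliptic and without CM. By Theorem A, the equation
$y^2=x^3-3tx+2t$, with $t=j/(j-1728)$, gives models over $\Lambda$ with
good reduction. The number $w(E)=v_p(q_E-1)$ is finite and independent
of the generator, and $w(\sigma E)=w(E)$.

Suppose that the reduced isogeny has inseparable degree $p^i$ and
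separable degree $p^k$. Then $v_p(a)=i$ and $v_p(b)=k$. Since
$q_E,q_{E'}\in1+p\Lambda$, the relation $q_E^{\,a}=q_{E'}^{\,b}$ gives
\[
 w(E)+i=w(E')+k.
\]
For ordinary curves, a separable isogeny of $p$-power degree has a
purely inseparable dual. Hence
$j(\bar E)^{p^i}=j(\bar E')^{p^k}$. Thus $\sigma^ij(E)$ and
$\sigma^kj(E')$ are roots of $\cZ_p$ with the same reduction, and so
they are equal. It follows that $\sigma^iE=\sigma^kE'$ and
$w(E)=w(E')$. Therefore $i=k$ and $E=E'$. The isogeny is now
multiplication by an integer, which is cyclic only in degree one.
\end{proof}

\subsection{Other degrees}

\begin{proposition}
Distinct isogenous zero invariants are algebraic over $\Q$. Let $N$ be
a prime or the square of a prime, and let $g$ be the genus of $X_0(N)$.
Then at most $g$ unordered pairs of nonelliptic zero invariants are
joined by a cyclic isogeny of degree $N$, and each pair generates a
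field of degree at most $2g$ over $\Q$. In particular, there is no such
pair for $N=2,3,4,5,7,9,13,25$.
\end{proposition}

\begin{proof}
As before, we may assume that the zeros are nonelliptic and without CM.
After dividing by an integer, we may take the isogeny
$\varphi:E\to E'$ to be cyclic, for the moment of any degree $N>1$.
Choose short Weierstrass equations with $\varphi^*\omega'=\omega$, and
put $\eta=x\omega$, $\eta'=x'\omega'$. V\'elu's formula \cite{Velu}
states that
$x'\circ\varphi=x+\sum_T\bigl(x(\,\cdot+T)-x(T)\bigr)$, where $T$ runs
over the nonzero points of the kernel. Translations act trivially on
de Rham cohomology, so
\[
 \varphi^*[\eta']=N[\eta]-\Sigma\,[\omega],\qquad \Sigma=\sum_Tx(T).
\]
At a zero, $[\eta]$ spans the unit-root line \cite[\S A2.4]{Katz1973},
and isogenies preserve this line. Hence $\Sigma=0$.

Identify $\Cp$ with $\C$ as abstract fields, and write
$(E,\ker\varphi)=(\C/(\Z+\tau\Z),\langle1/N\rangle)$. For
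$\omega=dz$ one has
$\Sigma=\sum_{k=1}^{N-1}\wp(k/N)
=\frac{\pi^2N}3\bigl(NE_2(N\tau)-E_2(\tau)\bigr)$.
As $j(E)$ is nonelliptic, $\tau$ is a local coordinate on $X_0(N)$.
So $(E,\ker\varphi)$ is a zero of the nonzero differential
$d\log(\Delta(\tau)/\Delta(N\tau))$, which is defined over $\Q$. This
proves algebraicity.

At a cusp with denominator $c\mid N$, the order of
$\Delta(\tau)/\Delta(N\tau)$ is a positive multiple of $N-c^2$. If $N$
is a prime or the square of a prime, the differential therefore has
just two poles, both simple. Its zero divisor has degree $2g$, which
bounds the degree over $\Q$ of each of its points. Each pair of zeros
contributes two distinct points, one for $\varphi$ and one for its
dual. Finally, $g=0$ for the listed values of $N$.
\end{proof}

\end{document}
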